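\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=2.5cm,right=3cm,left=3cm,bottom=2.5cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{A complex gradient proof of Pythagoras inequalities\\
for products of spectral triples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{\textit{MSC-class 2020:} 58B34, 46L87.
\textit{Keywords:} Connes' distance, product states, Pythagoras inequalities.}}

\begin{abstract}
We give a short proof of the inequalities of D'Andrea and Martinetti, which
compare Connes' distance on a product of spectral triples with the distances
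on the factors. Once multiplied by the grading, the commutator with the
product Dirac operator takes the form $\partial_1+i\partial_2$. The upper
bound then comes from $|\re z|,|\im z|\leq|z|$ for a complex number $z$, and
the lower bound from $|P+iQ|^2=P^2+Q^2$ for commuting self-adjoint operators.
No auxiliary lemma is needed, and the hypotheses are those of the original
theorem.
\end{abstract}

\section{Introduction}\label{sec:intro}

On a product of two Riemannian manifolds, the geodesic distance $d$ is related
to the distances $d_1,d_2$ on the factors by $d^2=d_1^2+d_2^2$. Connes'
spectral distance \cite{Con89} gives a meaning to this equality for any product
of spectral triples, with states in place of points. Martinetti and Wulkenhaar
\cite{MW02} proved it for pure states of a manifold times a two-point space,
and Martinetti and Tomassini \cite{MT13} for translated states of the Moyal
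plane times the same space. For mixed states it fails already on a product of
two lines. What remains in general was found by D'Andrea and Martinetti
\cite[Thm.~5]{DM13}: between product states,
\begin{equation}\label{eq:intro}
\sqrt{d_1^2+d_2^2}\;\leq\; d\;\leq\; d_1+d_2 \;,
\end{equation}
where the inequality on the left requires unital triples, and the one on the
right does not.

The proof in \cite{DM13} rests on four lemmas. The lower bound uses an
optimization over a disc, and an exact formula for the norm of the commutator
with $x\otimes 1+1\otimes y$. The upper bound uses the contractivity of the
slice maps $\mathrm{id}\otimes\varphi$, and a comparison of the norms of an odd
operator, an even operator and their sum; both estimates go back to
\cite[Thm.~2]{MW02}. The simplest proof we know of is D'Andrea's revision
\cite[\S3]{Dan16}, which shortens the second lemma and quotes the other three.
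Products have since been studied with operator space methods, from the point
of view of quantum metric spaces \cite{Kaa23,ABELO25,AK26}.

In this paper we derive both bounds directly from one formula. The gradient of
a real function $f$ on the plane can be written as the complex number
$\partial_1f+i\partial_2f$, and the same turns out to be possible in any product
of spectral triples. If $D$ is the product Dirac operator and $\gamma_1$ the
grading of the first factor, then
\begin{equation}\label{eq:intrograd}
(\gamma_1\otimes 1)\,[D,x\otimes y]
=\partial_1x\otimes y+i\,x\otimes\partial_2y \;,
\end{equation}
where both $\partial_1$ and $\partial_2$ preserve self-adjointness. From this
point on the grading plays no role, and the two factors are interchangeable.
The expectation of \eqref{eq:intrograd} in a product vector is a complex number,
whose real part controls the first factor and whose imaginary part controls the
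second. This gives the upper bound, with neither slice maps nor the odd/even
comparison. The lower bound follows from a single test element, with no
optimization and no exact norm to compute.

Several ingredients are borrowed. The splitting of a difference of product
states in two terms, and the use of elements $x\otimes 1+1\otimes y$, come from
\cite{DM13}; our estimate for such elements is the easy half of Lemma~8 there.
Norms are tested against products of states in \cite{MW02}. The combination
$D_1\otimes 1\pm i\otimes D_2$ is the standard way to multiply two \emph{odd}
triples (see e.g.~\cite{DD11,HSWZ13}). Our contribution is to put the graded
product in that form, and to read \eqref{eq:intro} off from it.

We fix the definitions in \S\ref{sec:def}. The theorem is stated and proved in
\S\ref{sec:main}. In \S\ref{sec:hyp} we look at where its hypotheses enter, and
note that the same proof covers products of two odd triples.

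\section{Spectral distance and products}\label{sec:def}

Inner products are linear in the second variable. The letters $\xi,\eta$ always
denote unit vectors, and we write $\ev{h}_\xi:=\langle\xi,h\xi\rangle$. If $h$
is a bounded self-adjoint operator, then $\ev{h}_\xi$ is real and
\begin{equation}\label{eq:norm}
\|h\|=\sup\nolimits_\xi|\ev{h}_\xi| \;.
\end{equation}

\subsection{Spectral triples and their distance}

A \emph{spectral triple} $(\A,\HH,D)$ consists of a $*$-algebra $\A$ of bounded
operators on a complex Hilbert space $\HH$, and a self-adjoint operator $D$,
such that every $a\in\A$ preserves the domain of $D$, $[D,a]$ is bounded and
$a(1+D^2)^{-1/2}$ is compact. It is \emph{unital} if $\A$ contains the identity
of $\HH$; otherwise we allow $\A$ to act degenerately. It is \emph{even} if it
comes with a self-adjoint unitary $\gamma$ that commutes with $\A$ and
anticommutes with $D$.

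A \emph{state} is a positive functional of norm one on the norm closure of
$\A$. States are real on self-adjoint elements, and the \emph{spectral
distance} between two of them is
$$
d(\varphi,\varphi'):=\sup\big\{\varphi(a)-\varphi'(a)\,:\,
a=a^*\in\A,\;\|[D,a]\|\leq 1\big\}\in[0,\infty] \;.
$$
When this is finite, one has
\begin{equation}\label{eq:lip}
\varphi(a)-\varphi'(a)\leq d(\varphi,\varphi')\,\|[D,a]\|
\qquad\forall\;a=a^*\in\A \;,
\end{equation}
as one sees by applying the definition to $a/t$, for all $t>\|[D,a]\|$.

\subsection{The product of two triples}

Let $(\A_1,\HH_1,D_1,\gamma_1)$ be an even spectral triple and
$(\A_2,\HH_2,D_2)$ an arbitrary one. In their product, the algebraic tensor
product $\A=\A_1\otimes\A_2$ acts on $\HH=\HH_1\otimes\HH_2$, and $D$ is the
closure of $D_1\otimes 1+\gamma_1\otimes D_2$. Thus
\begin{equation}\label{eq:comm}
[D,x\otimes y]=[D_1,x]\otimes y+\gamma_1x\otimes[D_2,y]
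\qquad\forall\;x\in\A_1,\;y\in\A_2 \;.
\end{equation}
A \emph{product state} (called separable in \cite{DM13}) is one of the form
$\varphi_1\otimes\varphi_2$, with $\varphi_j$ a state of $\A_j$.

Every self-adjoint $a\in\A$ is a finite sum
\begin{equation}\label{eq:sa}
a=\sum\nolimits_kx_k\otimes y_k \;,\qquad
x_k=x_k^*\in\A_1\;,\quad y_k=y_k^*\in\A_2 \;.
\end{equation}
Indeed, $a$ is a complex linear combination of such tensors, and since
$a=\frac12(a+a^*)$ the coefficients can be replaced by their real parts.

\section{Pythagoras inequalities}\label{sec:main}

We fix two product states $\varphi=\varphi_1\otimes\varphi_2$ and
$\varphi'=\varphi_1'\otimes\varphi_2'$. We write $d$ for their distance in the
product, and $d_j$ for the distance between $\varphi_j$ and $\varphi_j'$ in the
$j$-th factor. Any of these may be infinite.

\begin{thm}[D'Andrea--Martinetti]\label{thm:main}
In the above notation:
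\begin{itemize}
\item[i)] for arbitrary spectral triples, $d\leq d_1+d_2$;
\item[ii)] if both triples are unital, $d\geq\sqrt{d_1^2+d_2^2}$.
\end{itemize}
\end{thm}

\noindent
Since $d_1+d_2\leq\sqrt{2}\sqrt{d_1^2+d_2^2}$, and since the two bounds agree
when $d_1$ or $d_2$ vanishes, the other forms of the result given in
\cite{DM13} follow at once.

\begin{cor}
One always has $d\leq\sqrt{2}\sqrt{d_1^2+d_2^2}$. For unital triples,
$\varphi_2=\varphi_2'$ implies $d=d_1$, and $\varphi_1=\varphi_1'$ implies
$d=d_2$.
\end{cor}

\subsection{Proof of the main theorem}\label{sec:proof}

Put $\Delta_j:=\varphi_j-\varphi_j'$ and, for $x\in\A_1$, $y\in\A_2$, $a\in\A$,
$$
\partial_1x:=\gamma_1[D_1,x] \;,\qquad
\partial_2y:=-i[D_2,y] \;,\qquad
\nabla a:=(\gamma_1\otimes 1)[D,a] \;.
$$
Each of these has the same norm as the commutator in its definition. For
self-adjoint $x$ and $y$ the commutators are skew-adjoint, and $[D_1,x]$
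anticommutes with $\gamma_1$, so that $\partial_1x$ and $\partial_2y$ are
self-adjoint. Multiplying \eqref{eq:comm} by $\gamma_1\otimes 1$ we get
\begin{equation}\label{eq:grad}
\nabla(x\otimes y)=\partial_1x\otimes y+i\,x\otimes\partial_2y \;.
\end{equation}

\medskip\noindent
\textbf{Proof of point (ii).}
Take self-adjoint $x\in\A_1$, $y\in\A_2$ with
$\|\partial_1x\|,\|\partial_2y\|\leq 1$, and set
$$
s:=\Delta_1(x) \;,\qquad t:=\Delta_2(y) \;,\qquad
a:=s\,x\otimes 1+t\,1\otimes y\in\A \;.
$$
By \eqref{eq:grad}, $\nabla a=P+iQ$, where $P=s\,\partial_1x\otimes 1$ and
$Q=t\,1\otimes\partial_2y$ are self-adjoint and commute. Hence
$$
\|\nabla a\|^2=\|P^2+Q^2\|\leq s^2+t^2=\varphi(a)-\varphi'(a) \;.
$$
Testing the distance on $a/\sqrt{s^2+t^2}$ gives $d\geq\sqrt{s^2+t^2}$, an
inequality that is trivial if $s=t=0$. Now take the supremum over $x$ and $y$.
\qed

\medskip\noindent
\textbf{Proof of point (i).}
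We may assume $d_1,d_2<\infty$. Let $a=\sum_kx_k\otimes y_k$ be as in
\eqref{eq:sa}, with $\|\nabla a\|\leq 1$. Then
\begin{equation}\label{eq:split}
\varphi(a)-\varphi'(a)
=\Delta_1\Big(\sum\nolimits_k\varphi_2(y_k)\,x_k\Big)
+\Delta_2\Big(\sum\nolimits_k\varphi_1'(x_k)\,y_k\Big) \;.
\end{equation}
For unit vectors $\xi\in\HH_1$ and $\eta\in\HH_2$, the complex number
$$
\ev{\nabla a}_{\xi\otimes\eta}
=\sum\nolimits_k\ev{\partial_1x_k}_\xi\ev{y_k}_\eta
+i\sum\nolimits_k\ev{x_k}_\xi\ev{\partial_2y_k}_\eta
$$
has modulus at most $1$. Both sums are real, so both lie in $[-1,1]$.
Therefore
\begin{align*}
\Delta_1\Big(\sum\nolimits_k\varphi_2(y_k)\,x_k\Big)
&\leq d_1\sup_\xi\Big|\varphi_2\Big(\sum\nolimits_k
      \ev{\partial_1x_k}_\xi\,y_k\Big)\Big| \\
&\leq d_1\sup_{\xi,\eta}\Big|\sum\nolimits_k
      \ev{\partial_1x_k}_\xi\ev{y_k}_\eta\Big|\;\leq\; d_1 \;.
\end{align*}
The first step is \eqref{eq:lip}, with the norm of
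$\sum_k\varphi_2(y_k)\partial_1x_k$ written as in \eqref{eq:norm}. The second is
$\|\varphi_2\|=1$, with \eqref{eq:norm} again. With the factors exchanged and
the imaginary part in place of the real one, the same steps bound the last term
of \eqref{eq:split} by $d_2$. So $\varphi(a)-\varphi'(a)\leq d_1+d_2$.
\qed

\section{The role of the hypotheses}\label{sec:hyp}

\subsection{The grading}

The grading served only to produce \eqref{eq:grad}. Two triples without
grading are multiplied by letting $\A$ act diagonally on $\HH\oplus\HH$, with
$$
D=\begin{bmatrix}
0 & D_1\otimes 1-i\otimes D_2 \\
D_1\otimes 1+i\otimes D_2 & 0
\end{bmatrix} \;.
$$
In this case put $\partial_j:=-i[D_j,\,\cdot\,]$ for both $j=1,2$, and define
$\nabla$ by \eqref{eq:grad} and linearity. For self-adjoint $a$,
$$
-i[D,a]=\begin{bmatrix} 0 & (\nabla a)^* \\ \nabla a & 0 \end{bmatrix} \;,
$$
whence $\|[D,a]\|=\|\nabla a\|$. The proofs of (i) and (ii) therefore apply
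unchanged. This is the extension to odd triples announced in
\cite[\S2.2]{DM13}.

\subsection{The units and the states}

The proof of (i) uses no unit. Nor does it require $\ev{\,\cdot\,}_\xi$ and
$\ev{\,\cdot\,}_\eta$ to restrict to states of $\A_1$ and $\A_2$, so degenerate
representations need no separate treatment. In (ii) the units ensure that the
test element belongs to $\A$; the examples in \cite[\S6]{DM13} show that the
bound can fail without them.

That $\varphi$ and $\varphi'$ are product states matters only in
\eqref{eq:split}. The value of a state on the test element in (ii) depends only
on its restrictions to $\A_1\otimes 1$ and $1\otimes\A_2$. Point (ii) thus holds
for any two states, with $d_1,d_2$ the distances between these restrictions, as
first observed in \cite[\S3.1]{Dan16}.

\section{Conclusion}

The commutator with a product Dirac operator is, up to a unitary, a complex
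gradient whose real and imaginary parts are the derivatives along the two
factors. When the gradient has norm at most one, so has each part, and this
yields $d\leq d_1+d_2$. When the two parts commute, their squares add up, and
this yields $d\geq\sqrt{d_1^2+d_2^2}$. The first step replaces the unit disc of
$\C$ by the square around it, which is where the factor $\sqrt{2}$ between the
two bounds comes from. By \cite[\S3.3]{DM13}, that factor cannot be lowered in
general.

\end{document}
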